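\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ph}{\lVert\varphi\rVert}
\newcommand{\Reg}{\overline{\mathcal R}}
\newcommand{\Xb}{\overline{X}}

\title{A Short Proof of the Regret Bound for\\ $\varphi$-mixing Restless Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regret of the batched UCB algorithm of Gr\"unew\"alder and Khaleghi for restless bandits with stationary $\varphi$-mixing pay-offs is revisited. A short proof of their logarithmic bound is given, for the same algorithm, under the same assumptions and with the same leading constant. Its only external ingredient is the Azuma--Hoeffding inequality. No concentration result for mixing processes is used, and the mixing property is never transferred to the sampled pay-offs. The published bound follows whenever the best arm is unique, and more generally whenever at most four fifths of the arms are optimal. In the remaining case it is proved with its last term multiplied by the number of optimal arms. An example shows that the published statement is false without some such factor.
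\end{abstract}

\section{Introduction}
In a multi-armed bandit problem a player repeatedly chooses one of $k$ arms and sees only the pay-off of that arm. The problem is called \emph{restless} when the pay-offs depend on the past and all arms keep evolving, played or not \citep{Whittle88}. Optimal play is then computationally hard even for known Markovian dynamics \citep{PT99}, and a common goal is to compete instead with the arm of highest stationary mean.

\citet{GK19} achieve this goal for pay-offs that are jointly stationary and $\varphi$-mixing with $\ph:=\sum_l\varphi_l<\infty$. Their algorithm is a variant of UCB \citep{ACF02} that plays arms in batches of doubling length. Their main theorem (Section~4.3 of that paper) states that its regret after $n$ rounds satisfies
\begin{equation}\label{eq:published}
\Reg(n)\le \sum_{i:\Delta_i>0}\frac{32(1+8\ph)\ln n}{\Delta_i}
+\Bigl(1+\frac{2\pi^2}{3}\Bigr)\sum_{i=1}^k\Delta_i+\ph\log n ,
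\end{equation}
where $\Delta_i$ is the gap between the highest stationary mean and that of arm $i$.

The difficulty is that a batch starts at a time chosen by the algorithm, so its law need not be the stationary one. The original proof bounds the resulting bias through a theorem from \citet{Bradley07}, shows that a randomly started batch is again $\varphi$-mixing with doubled coefficients, and then invokes the exponential inequality for mixing sequences of \citet[Corollary~2.1]{Rio00}. The closest later analysis that we know is that of \citet{ZBC19}, who bound the pseudo-regret $\sum_i\Delta_iET_i(n)$ of an elimination algorithm, $T_i(n)$ being the number of plays of arm $i$. They too transfer a mixing property to random starting times, after which they apply an inequality of \citet{PUW07}.

We show that both the transfer and the specialised inequalities can be dispensed with. We use just one consequence of mixing: given the past, the expected sum of any number of upcoming pay-offs of an arm is within $\ph$ of its stationary value. If a batch is revealed in blocks of $L$ rounds, each step of the Doob martingale of its sum therefore ranges over an interval of length $L+2\ph$. For $L=\lfloor2\ph\rfloor+1$ the square of this length is at most $(1+8\ph)L$, and $1+8\ph$ is exactly the factor used by the algorithm. The argument is conditional on the past, so a random starting time costs nothing. The resulting tail bound is also sharp enough for a plain union bound to yield the constant $32$.

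The individual ideas have precedents. Martingale proofs of concentration under dependence are standard, see, e.g. \citet{GO02} and \citet{KR08}. We borrow the use of blocks from \citet{Paulin15}, who combines it with couplings to obtain constants that are linear rather than quadratic in the mixing time of a Markov chain. \citet{ZBC19} already work with bounds on conditional means and condition on the start of an epoch. Our regret decomposition is that of \citet{GK19}, and the final count follows the pattern of \citet{ACF02}.

The statement \eqref{eq:published} needs one correction. The regret decomposition of \citet{GK19} contains a term of order $k\ph\log n$, and the factor $k$ is absent from \eqref{eq:published}. We show that the first sum can absorb this term unless most arms are tied for best, and that \eqref{eq:published} can fail when all of them are.

\medskip
\noindent Our contributions are the following.
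\begin{itemize}
\item[i.] Lemma~\ref{lem:batch} gives a Hoeffding bound for a batch started at a random time, with a one-paragraph proof.
\item[ii.] Theorem~\ref{thm:regret} proves \eqref{eq:published} when the number $k^*$ of optimal arms is $1$ or at most $4k/5$. For every instance it proves \eqref{eq:published} with last term $k^*\ph\log_2n$.
\item[iii.] Example~\ref{ex:ties}, which plays no part in the proof, shows that the factor $k^*$ cannot be replaced by a constant.
\end{itemize}

Section~\ref{sec:pre} collects the two facts that we need, and Section~\ref{sec:prob} recalls the problem. The results are in Section~\ref{sec:results}, followed by open questions in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notation.}
Let $\N_+:=\{1,2,\dots\}$ and $D:=\{1,2,4,8,\dots\}$, and write $\chi$ for indicators. Throughout, $X_t=(X_{t,1},\dots,X_{t,k})$, $t\in\N_+$, is a stationary process in $[0,1]^k$ with means $\mu_i:=EX_{1,i}$. We set $\G_t:=\sigma(X_1,\dots,X_t)$, with $\G_0$ trivial.

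\paragraph{Mixing \& Conditional Means.}
Dependence is measured for all $k$ coordinates jointly.
\begin{definition}[$\varphi$-mixing Coefficients]
For $l\in\N_+$, let $\varphi_l$ be the supremum of $|P(V\mid U)-P(V)|$ over all $t,v\in\N_+$, all $U\in\G_t$ with $P(U)>0$, and all $V\in\sigma(X_{t+l},\dots,X_{t+l+v-1})$. Put
\[
\ph:=\sum_{l=1}^\infty\varphi_l\qquad\text{and}\qquad \xi:=1+8\ph .
\]
\end{definition}
For every $U\in\G_t$ of positive probability,
\[
|E(X_{t+l,i}\mid U)-\mu_i|\le\int_0^1\bigl|P(X_{t+l,i}>z\mid U)-P(X_{t+l,i}>z)\bigr|\,dz\le\varphi_l .
\]
Hence $|E(X_{t+l,i}\mid\G_t)-\mu_i|\le\varphi_l$ almost surely. Summing over $l$ gives, for all $t,m\ge0$,
\begin{equation}\label{eq:drift}
\Bigl|E\Bigl(\sum_{l=1}^m(X_{t+l,i}-\mu_i)\Bigm|\G_t\Bigr)\Bigr|\le\ph\qquad\text{a.s.}
\end{equation}

\paragraph{Martingales.}
We use the classical inequality of \citet{Hoeffding63} and \citet{Azuma67} in the following form, see, e.g. \citet[Theorem~3.2.1]{Roch24}.
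\begin{theorem}[Azuma--Hoeffding]\label{thm:azuma}
Let $M_0,\dots,M_N$ be a martingale for a filtration $\mathcal H_0,\dots,\mathcal H_N$. Suppose that each $M_j$, $j\ge1$, lies almost surely in an interval with $\mathcal H_{j-1}$-measurable endpoints and constant length $b_j$. If $v,y>0$ and $\sum_jb_j^2\le v$, then for either sign
\[
P\bigl(\pm(M_N-M_0)\ge y\bigr)\le e^{-2y^2/v}.
\]
\end{theorem}

\section{Problem Formulation: Regret Against the Best Arm}\label{sec:prob}
Assume that $\ph<\infty$. In round $t$ the player picks an arm $\pi_t\in\{1,\dots,k\}$ as a function of the pay-offs observed so far, and receives $X_{t,\pi_t}$. In particular $\pi_t$ is $\G_{t-1}$-measurable. Let $\mu^*:=\max_i\mu_i$ and $\Delta_i:=\mu^*-\mu_i\in[0,1]$. Arm $i$ is \emph{optimal} if $\Delta_i=0$, and $k^*$ is the number of optimal arms. The number of plays of arm $i$ and the regret are
\[
T_i(n):=\sum_{t=1}^n\chi\{\pi_t=i\}\qquad\text{and}\qquad
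\Reg(n):=n\mu^*-\sum_{t=1}^nEX_{t,\pi_t}.
\]

\section{Main Results}\label{sec:results}
Section~\ref{sec:batch} derives the tail bound for a single batch, and Section~\ref{sec:ucb} applies it to the algorithm. Section~\ref{sec:ties} explains why ties between arms have to enter the statement.

\subsection{Batches at Random Times}\label{sec:batch}
A \emph{random time} is a variable $\tau$ with values in $\N_+\cup\{\infty\}$ such that $\{\tau=t+1\}\in\G_t$ for all $t\ge0$.

\begin{lemma}\label{lem:batch}
Fix an arm $i$, a length $m\in\N_+$ and a random time $\tau$. On $\{\tau<\infty\}$ let $\Xb$ be the average of $X_{\tau,i},\dots,X_{\tau+m-1,i}$. For every $x>0$ and either sign,
\[
P\Bigl(\tau<\infty,\ \pm(\Xb-\mu_i)\ge\sqrt{\frac{\xi x}{2m}}+\frac{\ph}{m}\Bigr)\le e^{-x}.
\]
\end{lemma}
\begin{proof}
Fix $t\ge0$ with $P(\tau=t+1)>0$, and put $S_h:=\sum_{l=1}^h(X_{t+l,i}-\mu_i)$. Let $L:=\lfloor2\ph\rfloor+1$, write $m=qL+r$ with $0\le r<L$, and consider the martingale
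\[
M_j:=E(S_m\mid\G_{t+jL})\quad(0\le j\le q),\qquad M_{q+1}:=S_m .
\]
By \eqref{eq:drift} at time $t+jL$ we have $|M_j-S_{jL}|\le\ph$ for $j\le q$. Thus $|M_0|\le\ph$, and for $1\le j\le q$ the variable $M_j$ lies in an interval of length $L+2\ph$ determined by $S_{(j-1)L}$. The last variable $M_{q+1}$ lies in an interval of length $r$ determined by $S_{qL}$. Since $0<L-2\ph\le1$ and $r\le2\ph$,
\[
(L+2\ph)^2=(L-2\ph)^2+8\ph L\le\xi L\qquad\text{and}\qquad r^2\le\xi r ,
\]
so the squared lengths add up to at most $\xi m$. Conditioning on $\{\tau=t+1\}\in\G_t$ preserves the martingale property, and Theorem~\ref{thm:azuma} gives
\[
P\bigl(\pm S_m\ge\sqrt{\xi mx/2}+\ph\bigm|\tau=t+1\bigr)\le e^{-x}.
\]
Multiply by $P(\tau=t+1)$ and sum over $t$.
\end{proof}

\subsection{Regret of the Optimistic Policy}\label{sec:ucb}
Algorithm~\ref{alg:ucb} is the algorithm of \citet{GK19}. It plays each arm in batches of lengths $1,2,4,\dots$ and estimates the arm's mean from its latest batch only. The original is written in terms of the number $s_i$ of times that arm $i$ has been selected. We use the length $m_i=2^{s_i-1}$ of the latest batch instead, so that the exploration term in round $t$ becomes $c_{t,m_i}$, where
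\[
c_{t,m}:=\sqrt{\frac{4\xi(\frac18+\ln t)}{m}}+\frac{\ph}{m}.
\]
For $m\in D$, let $\tau_{i,m}$ be the round in which arm $i$ starts its batch of length $m$, with $\tau_{i,m}=\infty$ if it never does, and let $\Xb_{i,m}$ be the average pay-off of this batch. Events involving $\Xb_{i,m}$ are understood to require $\tau_{i,m}<\infty$. Each $\tau_{i,m}$ is a random time. The earlier batches of arm $i$ take $m-1$ rounds, so
\begin{equation}\label{eq:start}
\tau_{i,m}\ge m .
\end{equation}

\begin{algorithm}[ht]
\caption{Batched UCB \citep{GK19}.}\label{alg:ucb}
\begin{algorithmic}[1]
\Require $k$ and $\ph$
\State Play arms $1,\dots,k$ once each. Set $m_i\gets1$ for all $i$, and $t\gets k+1$.
\Loop
\State Select the arm $i$ with the largest \emph{index} $\Xb_{i,m_i}+c_{t,m_i}$, taking the smallest such $i$.
\State Play it for $2m_i$ rounds. Set $t\gets t+2m_i$, and then $m_i\gets2m_i$.
\EndLoop
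\end{algorithmic}
\end{algorithm}

Dependence adds at most $\ph$ per batch to the usual decomposition of the regret.

\begin{proposition}\label{prop:decomp}
For every $n\in\N_+$, Algorithm~\ref{alg:ucb} satisfies
\[
\Reg(n)\le\sum_{i=1}^k\Delta_iET_i(n)+k\ph\log_2n .
\]
\end{proposition}
\begin{proof}
We have $\Reg(n)-\sum_i\Delta_iET_i(n)=E\sum_{t=1}^n(\mu_{\pi_t}-X_{t,\pi_t})$. Split this sum into batches. Those of length $1$ occur at fixed times and contribute $0$. On the event $\{\tau_{i,m}=t+1\}\in\G_t$ with $t<n$, the batch has $\min\{m,n-t\}$ terms in the sum. By \eqref{eq:drift} its expected contribution is therefore at most $\ph P(\tau_{i,m}\le n)$. By \eqref{eq:start} only the lengths $m\in D$ with $2\le m\le n$ matter, and there are at most $\log_2n$ of these per arm.
\end{proof}

It remains to bound $ET_i(n)$. This takes one union bound over Lemma~\ref{lem:batch}, carried out in Appendix~\ref{app:regret}, and leads to the following result.

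\begin{theorem}[Regret Bound]\label{thm:regret}
For every $n\in\N_+$, Algorithm~\ref{alg:ucb} satisfies
\[
\Reg(n)\le\sum_{i:\Delta_i>0}\frac{32(1+8\ph)\ln n}{\Delta_i}+3\sum_{i=1}^k\Delta_i+k^*\ph\log_2n .
\]
If $k^*\le4k/5$, the last term can be omitted.
\end{theorem}

\paragraph{Remark.}
Since $3<1+2\pi^2/3$, the theorem contains \eqref{eq:published} whenever $k^*\le4k/5$, for any base of the logarithm there. This covers every problem with $k\ge2$ and a unique best arm, while for $k=1$ the regret is zero. Mixing enters the proof only through \eqref{eq:drift}. As in the original, $\ph$ may therefore be replaced by any upper bound on it, in both the algorithm and the theorem.

\subsection{Many Optimal Arms: a Counterexample}\label{sec:ties}
When all arms have the same mean, \eqref{eq:published} asserts that $\Reg(n)\le\ph\log n$ however many arms there are. This can fail. The algorithm is more likely to stay with an arm whose batch has just ended on a high pay-off, and under negative correlation it loses a little each time it does so.

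\begin{example}\label{ex:ties}
Let $X_1$ be uniform on $\{0,1\}^k$. In each later round $t$, independently and with probability $\epsilon$, a \emph{flip} occurs, meaning that $X_{t,i}=1-X_{t-1,i}$ for all $i$. Otherwise $X_t$ is a fresh uniform vector. This Markov chain is stationary, has $\ph<\infty$, and all its arms have mean $1/2$. For infinitely many $k$ there are $\epsilon>0$ and $n\le k^2$ such that Algorithm~\ref{alg:ucb} has
\[
\Reg(n)>\tfrac1{16}\,k^{1/4}\,\ph .
\]
For large $k$ this contradicts \eqref{eq:published}, even if its last term is multiplied by a constant.
\end{example}
These claims are proved in Appendix~\ref{app:ties}.

\section{Outlook}\label{sec:outlook}
The analysis of batched UCB rests only on bounded pay-offs and on \eqref{eq:drift}, so it applies to any process with such a bound on its conditional means, mixing or not. One open question is the true cost of ties: the worst-case coefficient of $\ph\log_2n$ is at most $k^*$ by Theorem~\ref{thm:regret}, and can be of order $(k^*)^{1/4}/\log k^*$ by Example~\ref{ex:ties}. The question of \citet{GK19} of how to proceed without knowing $\ph$ is also untouched here. Our proof shows that an upper bound on the left side of \eqref{eq:drift} is all that the algorithm needs.

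\appendix

\section{Proof of Theorem~\ref{thm:regret}: Regret Bound}\label{app:regret}
\begin{proof}
Fix an optimal arm $*$ and an arm $i$ with $\Delta_i>0$, and put $u:=\xi\ln n/\Delta_i^2\ge\ln n$. We show that
\begin{equation}\label{eq:count}
ET_i(n)\le31u+3 .
\end{equation}
By convexity $e^y\le1+30y$ on $[0,5]$. So if $\ln n\le5$, then $T_i(n)\le n\le1+30u$. Assume from now on that $\ln n>5$.

The batches of arm $i$ of length at most $31u/2$ take at most $31u$ rounds in total. Suppose that a longer one, of length $2m$, starts in round $t\le n$. Then $2m\le t$ by \eqref{eq:start}. In round $t$ arm $i$ has the largest index, so either its index is at least $\mu^*$ or the index of arm $*$ is below $\mu^*$. Hence one of the events
\[
A_m:=\{\Xb_{i,m}+c_{n,m}\ge\mu^*\},\qquad
B_t:=\bigcup_{h\in D,\ h\le t}\{\Xb_{*,h}+c_{t,h}\le\mu^*\}
\]
occurs. With $m$ ranging over the elements of $D$ in $(31u/4,\,n/2]$, this gives
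\begin{equation}\label{eq:split}
T_i(n)\le31u+\sum_m2m\,\chi(A_m)+\sum_{t=2}^nt\,\chi(B_t).
\end{equation}

Lemma~\ref{lem:batch} with $x=8\ln t$ gives $P(B_t)\le t\cdot t^{-8}$. For $m>31u/4$ we have $\xi\ln n/m<4\Delta_i^2/31$. As $\ln n>5$, we also have $4(\frac18+\ln n)\le4.1\ln n$ and $2\ph\le\xi\ln n/20$. Therefore
\[
c_{n,m}+\sqrt{\frac{\xi\ln n}{2m}}+\frac{\ph}{m}
\le\Bigl(\sqrt{\tfrac{16.4}{31}}+\sqrt{\tfrac{2}{31}}+\tfrac1{155}\Bigr)\Delta_i
\le(0.73+0.26+0.01)\Delta_i=\Delta_i ,
\]
and Lemma~\ref{lem:batch} with $x=\ln n$ gives $P(A_m)\le1/n$. Since $\sum_m2m\le2n$ and $\sum_{t\ge2}t^{-6}<1$, taking expectations in \eqref{eq:split} proves \eqref{eq:count}.

Proposition~\ref{prop:decomp} now yields
\[
\Reg(n)\le\sum_{i:\Delta_i>0}\Bigl(\frac{31\,\xi\ln n}{\Delta_i}+3\Delta_i\Bigr)+k\ph\log_2n .
\]
Finally, $5\ph\log_2n\le8\ph\ln n\le\xi\ln n/\Delta_i$. Raising $31$ to $32$ thus lets each of the $k-k^*$ suboptimal arms absorb five of the $k$ copies of $\ph\log_2n$. At most $k^*$ copies are left, and none if $k^*\le4k/5$.
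\end{proof}

\section{Details of Example~\ref{ex:ties}}\label{app:ties}
Unless rounds $t+1,\dots,t+l$ are all flips, the process from round $t+l$ on is independent of $\G_t$. That exceptional event has probability $\epsilon^l$ and is itself independent of $\G_t$. Hence $\varphi_l\le\epsilon^l$, and $\ph\le2\epsilon$ for $\epsilon\le1/2$.

Take $m\in D$, $k:=16^m$ and $n:=8mk\le k^2$. We have $(\frac18+\ln n)/m\to\ln16$ as $m\to\infty$, and $(2-\sqrt2)^2\ln16<0.96$. So for every large $m$, all small $\epsilon$ and all $k<t\le n$,
\begin{equation}\label{eq:near}
c_{t,m}-c_{t,2m}\le(2-\sqrt2)\sqrt{\frac{\xi(\frac18+\ln n)}{m}}+\frac{\ph}{2m}<1 .
\end{equation}
Fix such an $m$. For all $t>k$ we also have
\begin{equation}\label{eq:far}
c_{t,m}-c_{t,4m}\ge\sqrt{(\ln k)/m}>1 .
\end{equation}

\paragraph{Reduction to Fair Bits.}
Consider an auxiliary run of the algorithm, with the same input $\ph$, in which the observed pay-offs $Z_1,Z_2,\dots$ are independent fair bits. Given $Z_1,\dots,Z_{t-1}$, the indicator $\chi\{\pi_{t+1}=\pi_t\}$ is nondecreasing in $Z_t$. Call round $t<n$ \emph{decisive} if this indicator is $1$ for $Z_t=1$ and $0$ for $Z_t=0$. Let $p_t$ be the probability that round $t$ is decisive.

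Now condition the true process on the set of flips in rounds $2,\dots,n$. A round without a flip has expected pay-off $1/2$. Suppose that the only flip is in round $t+1$. Then the first $t$ observations are independent fair bits. The next one is $1-Z_t$ if $\pi_{t+1}=\pi_t$, and otherwise it is the complement of an unobserved fair bit. The conditional regret is thus
\[
E\bigl((Z_t-\tfrac12)\chi\{\pi_{t+1}=\pi_t\}\bigr)=p_t/4 .
\]
Two or more flips occur with probability at most $n^2\epsilon^2$, and so
\begin{equation}\label{eq:firstorder}
\Reg(n)\ge\frac{\epsilon(1-\epsilon)^{n-2}}{4}\sum_{t<n}p_t-n^3\epsilon^2 .
\end{equation}

\paragraph{Counting Decisive Rounds.}
We work in the auxiliary run. By \eqref{eq:far}, no arm with $m_i\ge4m$ is selected while some arm has $m_j\le m$. Until every arm has completed its batch of length $2m$, each arm is therefore played at most $8m-1$ times. So all these batches end before round $n$.

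Call arm $i$ \emph{eligible} if $\Xb_{i,m}=0$ and it is not the last arm to start a batch of length $2m$. This is known by the time that batch starts, and the expected number of eligible arms is at least $k2^{-m}-1=8^m-1$.

Let an eligible arm $i$ start this batch in round $t$, so that the next selection is made in round $t':=t+2m\le n$. In round $t$ its index $c_{t,m}$ is the largest. Every other arm $j$ thus has $\Xb_{j,m_j}+c_{t,m_j}\le c_{t,m}$, which forces $m_j\ge m$. Consequently $c_{t',m_j}-c_{t,m_j}\le c_{t',m}-c_{t,m}$, and the index of $j$ in round $t'$ is at most $c_{t',m}$.

If the batch consists of ones, then arm $i$ is selected again, because $1+c_{t',2m}>c_{t',m}$ by \eqref{eq:near}. If it consists of zeros, then arm $i$ is not selected again, because an arm still waiting for its batch of length $2m$ has index at least $c_{t',m}>c_{t',2m}$. Hence there is a threshold $h\in\{0,\dots,2m-1\}$, known at the start of the batch, such that arm $i$ is kept exactly when the batch sums to more than $h$. The last round of the batch is decisive if the first $2m-1$ bits sum to $h$, which has conditional probability at least $2^{1-2m}$. It follows that
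\[
\sum_{t<n}p_t\ge(8^m-1)\,2^{1-2m}\ge2^m=k^{1/4}.
\]
This holds for all small $\epsilon$, and $n$ does not depend on $\epsilon$. For small enough $\epsilon$, \eqref{eq:firstorder} therefore gives $\Reg(n)>\epsilon k^{1/4}/8\ge k^{1/4}\ph/16$. \qed

\end{document}
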